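\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bB}{\mathbb B}
\newcommand{\bK}{\mathbb K}
\newcommand{\HN}{\mathbf H_N}
\newcommand{\gh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\diag}{\operatorname{diag}}
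\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Almost global persistence of excited Bose--Einstein condensates in the mean field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $N$ trapped bosons in the mean field scaling, initially condensed in a stationary Hartree state which need not minimize the energy. If this state is linearly stable and satisfies a qualitative non resonance condition, we construct almost invariant subspaces to all orders in $N^{-1/2}$. As a consequence the condensate persists, and the wave function can be approximated in norm, for times $N^r$ with $r$ arbitrary. The theorem covers the Coulomb interaction and, in dimension one, the delta interaction.

We also show that the hypotheses are typical. In a generic trap they hold for the excited states at weak coupling, outside a countable set of couplings. For a generic pair of trap and coupling, they hold for every real stationary state whose linearized spectrum is real and does not contain zero.
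\end{abstract}

\tableofcontents

\section{Introduction}

How long does the mean field description of a confined Bose gas remain valid? Consider the Hamiltonian
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N h_j+\frac{\lambda}{N-1}\sum_{1\le i<j\le N}w(x_i-x_j).
\end{equation}
At fixed time and for $N\to\infty$, a condensed state stays condensed, and the condensate follows the Hartree equation $i\partial_tu=hu+\lambda(w*|u|^2)u$ (see \cite{Sp,RS,KP,CLS}). The wave function can be approximated in norm \cite{LNS}, even to any order in $N^{-1/2}$ \cite{BPPS}. These results rely on Gronwall's lemma. Their errors grow at least like $e^{Ct}N^{-a}$, so they give no information after a time of order $\log N$. In the whole space, dispersion leads to much better bounds \cite{Lee,DL}. In a trap there is no dispersion. Conservation of energy can replace it when the condensate is a minimizer, but not for excited condensates such as dark solitons. These are typically saddle points of the energy, although they can be linearly stable \cite{JKL}.

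The results closest to ours concern stationary condensates. For an arbitrary stationary state, Nam and Seiringer \cite{NS} compare $H_N$ with the quadratic Bogoliubov Hamiltonian up to an error of order $N^{-1/2}$, and deduce the existence of spectrum near the Bogoliubov eigenvalues. Benedikter, Boccato and Morellini \cite{BBM} obtain a norm approximation with an error linear in time, for finitely many excitations over a stationary condensate. Estimates of this kind stop at a fixed power of $N$. Expansions of eigenstates to all orders are known near the ground state \cite{BPS}, where the Bogoliubov levels are isolated.

In this article we reach all powers of $N$ for saddle points. If $\ph$ is a linearly stable and non resonant stationary state, we prove that the one particle density matrix of $e^{-itH_N}\ph^{\otimes N}$ satisfies
$$
\sup_{|t|\le N^r}\operatorname{Tr}\big|\gamma_N^{(1)}(t)-|\ph\ra\la\ph|\big|\longrightarrow0\qquad\mbox{for every }r.
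$$
As far as we know, this was not available for any saddle point in the absence of a protecting symmetry.

The method is to solve homological equations order by order. The recursion is that of degenerate perturbation theory \cite{Bl}, and the use of almost invariant subspaces is classical \cite{Ne}. The difficulty is that, at a saddle point, the Bogoliubov spectrum is typically dense in $\R$. We observe that at each order only a bounded number of quasi-particles is involved, and that only finitely many frequencies are negative. On the relevant subspace the spectrum is then discrete, and no small divisor appears (Lemma \ref{homo}). Thus we need no Diophantine condition and no smoothness of the potentials.

The price is that we obtain no rate of convergence for general initial data. We also do not treat resonant states, nor the Gross--Pitaevskii scaling in dimensions two and three.

\section{Setting of the problem}

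\subsection{Formalism}

Let $h=(-i\nabla-A)^2+V$ on $L^2=L^2(\R^d)$, where $A$ and $V$ are real and continuous, $V\ge1$ and $V(x)\to\infty$ as $|x|\to\infty$. This operator has compact resolvent. Its form domain is denoted by $Q$, with $\|u\|_Q^2=\la u,hu\ra$. Scalar products are antilinear in the first variable, and for an operator $T$ we set $\bar Tu=\overline{T\bar u}$. The coupling $\lambda$ is real, and $w$ satisfies (H1) below. The operator \eqref{HN} is defined as a form sum on $L^2_{\rm sym}(\R^{dN})$.

A \emph{stationary state} is a function $\ph\in Q$ with $\|\ph\|=1$ such that, for some real $\mu$,
$$
h_\ph\ph=0,\qquad h_\ph:=h+\lambda w*|\ph|^2-\mu .
$$
Its energy is $e=\la\ph,h\ph\ra+\frac\lambda2\la\ph,(w*|\ph|^2)\ph\ra$. We set $p=|\ph\ra\la\ph|$, $q=1-p$ and $\gh=qL^2$. Writing $fwg$ for the operator with kernel $f(x)w(x-y)g(y)$, we define
$$
K_1=\lambda\,q(\ph w\bar\ph)q,\qquad K_2=\lambda\,q(\ph w\ph)\bar q,\qquad D=h_\ph+K_1\ \mbox{ on }\gh .
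$$
The Hessian of the energy and the linearized operator act on $\gh\oplus\bar\gh$ and are given by
$$
\cA=\begin{pmatrix}D&K_2\\ \bar K_2&\bar D\end{pmatrix},\qquad \cL=\cS\cA,\qquad\mbox{where }\cS=\diag(1,-1).
$$
Both have compact resolvent. The antiunitary map $\cJ(u,v)=(\bar v,\bar u)$ commutes with $\cA$ and anticommutes with $\cS$ and $\cL$.

Let $\cF$ be the bosonic Fock space over $\gh$, with number operator $\cN$, and let $\cF^{\le N}$ be the range of $\one_{\cN\le N}$. Let $h_\perp$ be the operator defined by the form of $h$ on $Q\cap\gh$. We fix an orthonormal eigenbasis $(e_i)_{i\ge1}$ of $h_\perp$, with eigenvalues $\eta_i\ge1$, and we set $e_0=\ph$ and $a_i=a(e_i)$. The form domain $\cQ$ of $\dG(h_\perp)$ has the norm
$$
\|\psi\|_\cQ^2=\|\psi\|^2+\sum_{i\ge1}\eta_i\|a_i\psi\|^2 .
$$

Following \cite{LNSS}, we decompose an $N$-body state as $\Psi=\sum_{k=0}^N\ph^{\otimes(N-k)}\otimes_s\psi_k$, with $\psi_k\in\gh^{\otimes_sk}$. The map $U_N\Psi=(\psi_k)_k$ is unitary onto $\cF^{\le N}$. It sends $\ph^{\otimes N}$ to the vacuum, and conjugation by $U_N$ acts as follows for $i,j\ge1$:
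\begin{equation}\label{rules}
a_0^*a_0\mapsto N-\cN,\qquad a_i^*a_0\mapsto a_i^*\sqrt{N-\cN},\qquad a_i^*a_j\mapsto a_i^*a_j .
\end{equation}
Thus $\cN$ counts the particles outside the condensate. We set
$$
\HN=U_N(H_N-Ne)U_N^*,\qquad \eps=(N-1)^{-1/2}.
$$
The formal limit of $\HN$ is the Bogoliubov Hamiltonian
\begin{equation}\label{Bog}
\bH=\dG(D)+\bK_2+\bK_2^*,\qquad \bK_2=\tfrac12\sum_{i,j\ge1}\la e_i,K_2\bar e_j\ra a_i^*a_j^* .
\end{equation}
These expressions are understood as forms. We write $\bH(\chi,\psi)$ for the form, and $\bH\psi$ for the antilinear functional $\bH(\cdot,\psi)$.

\subsection{Hypotheses}

\begin{itemize}
\item[(H1)] \textbf{Interaction}: either $w$ is a real even function which tends to $0$ at infinity and satisfies $\|wu\|_{L^2}\le C\|u\|_{H^1}$ for all $u$, or $d=1$ and $w=\delta$.
\end{itemize}
The first case includes $w=1/|x|$ in $\R^3$. In the second case the Hartree equation is the Gross--Pitaevskii equation. We use three consequences of (H1). First, for each $\eta>0$,
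\begin{equation}\label{formb}
\pm w(x-y)\le\eta(h_x+h_y)+C_\eta .
\end{equation}
Second, if $f,g\in Q\cup\bar Q$, then $w*(fg)$ belongs to the space $C_0(\R^d)$ of continuous functions vanishing at infinity, and $fwg$ is bounded on $L^2$. Both norms are controlled by the product of the form norms of $f$ and $g$. Third, $fwg$ is Hilbert--Schmidt from $\bar Q$ to $L^2$.

In the first case of (H1), these facts follow from the diamagnetic inequality $\|\,|u|\,\|_{H^1}\le\|u\|_Q$, which gives $\sup_y\|w(\cdot-y)u\|\le C\|u\|_Q$, and from the density of $C_c^\infty$ in $Q$. In the second case they follow from the Sobolev inequality. For the third fact one uses that $\sum_i|f_i(x)|^2\le C$ for any orthonormal basis $(f_i)$ of $Q$.

We say that $\ph$ is \emph{elliptic} if the spectrum of $\cL$ is contained in $\R\setminus\{0\}$.
\begin{itemize}
\item[(H2)] \textbf{Linear stability}: $\ph$ is elliptic and the eigenvalues of $\cL$ are semisimple.
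\end{itemize}
Since $\cL^*=\cS\cL\cS$, the form $\la\cdot,\cS\cdot\ra$ is then nondegenerate on each eigenspace, and distinct eigenspaces are orthogonal for it. Choose a basis of each eigenspace with positive eigenvalue, orthonormal up to signs for this form, and apply $\cJ$ to the vectors of negative sign. This gives vectors $X_j$ and real numbers $\om_j$, $j\ge1$, with
\begin{equation}\label{Xj}
\cL X_j=\om_jX_j,\qquad\la X_i,\cS X_j\ra=\delta_{ij},\qquad\la\cJ X_i,\cS X_j\ra=0,
\end{equation}
such that the $X_j$ and $\cJ X_j$ contain a basis of every eigenspace. We call the $\om_j$ the \emph{frequencies}. They satisfy $|\om_j|\to\infty$, and some of them may be negative. From now on $n=(n_j)$ denotes a finitely supported sequence of nonnegative integers, and
$$
|n|=\sum_j n_j,\qquad\om\cdot n=\sum_j\om_jn_j,\qquad\la n\ra=1+\sum_j|\om_j|n_j .
$$
\begin{itemize}
\item[(H3)] \textbf{Non resonance}: for each real $E$, only finitely many $n$ satisfy $\om\cdot n=E$.
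\end{itemize}
This holds in particular when the frequencies are rationally independent.

Under (H1) and (H2), Lemma \ref{diag} below shows that $\bH$ is a self-adjoint operator with an orthonormal basis of eigenvectors and with eigenvalues $E_*+\om\cdot n$, for some constant $E_*$. So (H3) means that its eigenspaces are finite dimensional.

\subsection{Minimizers and saddle points}

If $\cA>0$, then (H2) holds and all frequencies are positive. Hence (H3) holds too, and $\bH$ has compact resolvent. At a linearly stable saddle point the situation is different: the number of negative frequencies is half the number of negative eigenvalues of $\cA$. If $\om_1<0<\om_2$ have an irrational ratio, the numbers $n_1\om_1+n_2\om_2$ are already dense in $\R$. No eigenvalue of $\bH$ is then isolated, and the energy does not control $\cN$.

\section{Statement of the results and applications}

\subsection{Main result}

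\begin{theorem}\label{main}
Assume (H1), (H2), (H3), and let $r\ge1$ be an integer. There exist self-adjoint operators $\bB_N$ on $\cF$, leaving every eigenspace of $\bH$ invariant, with the following properties.
\begin{itemize}
\item[(i)] On the eigenspace of an eigenvalue $E$ we have $\|\bB_N-E\|\le C_EN^{-1/2}$. If $E$ is simple, the bound is $C_EN^{-1}$.
\item[(ii)] If $\Psi_N$ are normalized states such that $U_N\Psi_N\to\Phi$ in $\cF$, then
$$
\lim_{N\to\infty}\ \sup_{|t|\le N^r}\big\|U_Ne^{-it(H_N-Ne)}\Psi_N-e^{-it\bB_N}\Phi\big\|=0 .
$$
\item[(iii)] If $\Phi$ is a normalized eigenvector of $\bH$, one can choose such states $\Psi_N$ so that the expected number of particles outside the condensate is bounded, uniformly in $N$ and $|t|\le N^r$.
\end{itemize}
\end{theorem}

We prove this theorem in Section \ref{proof}. Let us first draw its consequences for the condensate.

\begin{corollary}\label{cor}
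Assume (H1), (H2), (H3). Let $\Psi_N$ be as in (ii), for instance $\Psi_N=\ph^{\otimes N}$. Set $\Phi_N(t)=e^{-it\HN}U_N\Psi_N$, and let $\gamma_N^{(k)}(t)$ be the $k$-particle density matrix of $e^{-itH_N}\Psi_N$, normalized to have trace one. Then for all $r$ and $k$,
\begin{gather}
\lim_{M\to\infty}\ \limsup_{N\to\infty}\ \sup_{|t|\le N^r}\|\one_{\cN>M}\Phi_N(t)\|=0,\label{tight}\\
\lim_{N\to\infty}\ \sup_{|t|\le N^r}\operatorname{Tr}\big|\gamma_N^{(k)}(t)-p^{\otimes k}\big|=0.\label{bec}
\end{gather}
If the frequencies are rationally independent, then moreover $\|\Phi_N(t)-e^{-it\bH}\Phi\|\to0$ uniformly for $|t|\le t_N$, whenever $t_N=o(N)$.
\end{corollary}

\begin{proof}
Enumerate the eigenspaces of $\bH$, and let $P_L$ be the projection on the first $L$ of them. It has finite rank, commutes with $\bB_N$, and tends strongly to $1$. Therefore
$$
\|\one_{\cN>M}e^{-it\bB_N}\Phi\|\le\|\Phi-P_L\Phi\|+\|\one_{\cN>M}P_L\| ,
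$$
and the last term tends to $0$ as $M\to\infty$. With (ii) this gives \eqref{tight}. Next,
$$
\tfrac14\Big(\operatorname{Tr}\big|\gamma_N^{(k)}-p^{\otimes k}\big|\Big)^2\le1-\operatorname{Tr}\big(p^{\otimes k}\gamma_N^{(k)}\big)\le\frac kN\la\Phi_N,\cN\Phi_N\ra\le\frac{kM}N+k\|\one_{\cN>M}\Phi_N\|^2,
$$
which gives \eqref{bec}. Finally, if the frequencies are independent, all eigenvalues of $\bH$ are simple. By (i), $\|(e^{-it\bB_N}-e^{-it\bH})\Phi\|\le2\|\Phi-P_L\Phi\|+C_L|t|/N$.
\end{proof}

\subsection{Examples}

We call an operator \emph{independent} if its eigenvalues are algebraically simple and if every finite list of them, no two being equal or opposite, is rationally independent. If $\ph$ is elliptic and $\cL$ is independent, then (H2) holds and the frequencies are rationally independent, so (H3) holds. Our tool to check this is the next lemma, proved in the Appendix.

\begin{lemma}\label{ana}
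Let $h_0$ be self-adjoint on $L^2$, bounded below and with compact resolvent. For a bounded self-adjoint operator $\cB$ on $L^2\oplus L^2$ commuting with $\cJ$, set $L_\cB=\cS(\diag(h_0,\bar h_0)+\cB)$.
\begin{itemize}
\item[(i)] The spectrum of $L_\cB$ is invariant under $\om\mapsto\bar\om$ and $\om\mapsto-\om$, and lies in the strip $|\operatorname{Im}\om|\le\|\cB\|$. The eigenvalues with $|\operatorname{Re}\om|>2\|\cB\|+|\inf h_0|$ are real.
\item[(ii)] Suppose that the eigenvalues of $h_0$, listed with multiplicity, are rationally independent. Let $\cB(z)$ be a real analytic family of such operators on an open interval containing $0$, with $\cB(0)=0$. Then $L_{\cB(z)}$ is independent for all but countably many $z$.
\end{itemize}
\end{lemma}

The operator $\cL$ acts on a space which depends on $\ph$. We therefore extend it to $L^2\oplus L^2$ by replacing $D$ with $h_\ph+K_1+cp$, where $c$ is a real constant. The extension $\cL^c$ is the direct sum of $\cL$ and $\diag(c,-c)$. It has the form $L_\cB$ with $h_0=h$, and $\cB$ is a real analytic function of $(\ph,\lambda)\in Q\times\R$. In particular the eigenvalues of $\cL$, with their multiplicities, vary continuously.

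We also use a theorem of Mason and Sigalotti \cite{MS}. Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $-\Delta+V$, and let $\ell\in\Z^m\setminus\{0\}$. Then every $L^\infty$ neighborhood of a confining potential contains a potential for which $\sum_j\ell_j\nu_j\ne0$.

The same holds with perturbations in $C_0(\R^d)$. Indeed, a bounded function is an almost everywhere limit of functions of $C_0$ with no larger norm, and the eigenvalues pass to the limit because the resolvent is compact. A relation valid on a ball of $C_0$ would thus hold on a ball of $L^\infty$. By Baire's theorem,
\begin{equation}\label{MS}
\begin{array}{c}\mbox{the eigenvalues of }-\Delta+V+\theta\mbox{ are rationally independent}\\ \mbox{for a residual set of real }\theta\in C_0(\R^d).\end{array}
\end{equation}

\subsubsection{Excited states at weak coupling}

\begin{theorem}\label{weak}
Assume (H1), and suppose that the eigenvalues $\nu_1,\nu_2,\dots$ of $h$ are rationally independent. For each $k\ge1$ there are $\lambda_k>0$ and an analytic branch of stationary states $\ph_\lambda$, $|\lambda|<\lambda_k$, starting from the $k$-th eigenfunction $\ph_0$ of $h$. For all but countably many $\lambda$, the state $\ph_\lambda$ satisfies (H2) and (H3), and has exactly $k-1$ negative frequencies.
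\end{theorem}

For $d=1$, $A=0$ and $w=\delta$, these are the trapped dark soliton states. By \eqref{MS}, Corollary \ref{cor} applies to them in a generic trap.

\begin{proof}
We look for $\ph=\sqrt{1-\|\psi\|^2}\,\ph_0+\psi$ with $\psi\in Q\cap\ph_0^\perp$, and we set $\mu=\la\ph,(h+\lambda w*|\ph|^2)\ph\ra$. Since $h-\nu_k$ is invertible on $\ph_0^\perp$, the analytic implicit function theorem solves the projection of $h_\ph\ph=0$ on $\ph_0^\perp$. Then $h_\ph\ph$ is a multiple of $\ph_0$ which is orthogonal to $\ph$, so it vanishes.

Take $c=\nu_k$. Along the branch, $\cL^c=L_{\cB(\lambda)}$ with $h_0=h-\nu_k+\nu_k|\ph_0\ra\la\ph_0|$ and $\cB(0)=0$. The eigenvalues of $h_0$ are $\nu_k$ and the $\nu_j-\nu_k$, $j\ne k$, and they are rationally independent. By Lemma \ref{ana}(ii), $\cL$ is independent outside a countable set of $\lambda$.

By Lemma \ref{ana}(i), the eigenvalues outside a fixed compact set are real. For small $\lambda$, those inside are perturbations of simple nonzero real eigenvalues. They remain real because the spectrum is invariant under conjugation. Thus $\ph_\lambda$ is elliptic. Finally $\cA$ has $2(k-1)$ negative eigenvalues at $\lambda=0$, hence for small $\lambda$, and Lemma \ref{diag} gives the number of negative frequencies.
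\end{proof}

\subsubsection{Generic traps at arbitrary coupling}

\begin{theorem}\label{generic}
Assume (H1) and $A=0$. There is a residual set of pairs $(\theta,\lambda)\in C_0(\R^d;\R)\times\R$ for which every real-valued elliptic stationary state in the trap $V+\theta$ satisfies (H2) and (H3).
\end{theorem}

\begin{proof}
Let $\cM\subset C_0\times\R\times Q$ be the set of triples $(\theta,\lambda,\ph)$ such that $\ph$ is a real stationary state and $\cL$ is invertible. For real $\ph$ we have $K_1=K_2$, and $\cL$ is invertible if and only if $h_\ph$ and $h_\ph+2K_1$ are invertible on $\gh$.

The differential of $(\ph,\mu)\mapsto(h_\ph\ph,\|\ph\|^2)$ on real functions is
$$
(\psi,m)\mapsto\big((h_\ph+2\lambda\ph w\ph)\psi-m\ph,\ 2\la\ph,\psi\ra\big).
$$
It is invertible because $h_\ph+2K_1$ is. So the projection $\cM\to C_0\times\R$ is a local homeomorphism. Since $\cM$ is separable, this projection maps meagre sets to meagre sets. It remains to show that the set where $\cL$ is not independent is meagre in $\cM$.

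This set is a countable union of closed sets. Indeed, for some integer $R$, either there is a multiple eigenvalue of modulus at most $R$, or some $\ell\in\Z^m\setminus\{0\}$ gives a relation between $m$ eigenvalues of modulus at most $R$ whose pairwise sums and differences have modulus at least $1/R$. We therefore only need to show that independence holds on a dense subset of $\cM$.

Let $(\theta,\lambda,\ph)\in\cM$, and set $\Theta=\theta+\lambda w*\ph^2\in C_0$. Since $h_\ph$ is invertible on $\gh$, the number $\mu$ is a simple eigenvalue of $-\Delta+V+\Theta$. By \eqref{MS}, we can choose $\Theta'$ close to $\Theta$ so that $-\Delta+V+\Theta'$ has rationally independent eigenvalues. This operator has a real eigenpair $(\ph',\mu')$ close to $(\ph,\mu)$ in $Q\times\R$.

For every real $z$, the function $\ph'$ is a stationary state for the coupling $z$ and the perturbation $\theta_z=\Theta'-z\,w*\ph'^2$. In this family $h_{\ph'}$ does not depend on $z$, while $K_1$ and $K_2$ are linear in $z$. Lemma \ref{ana}(ii), applied with $h_0=h_{\ph'}+\mu'|\ph'\ra\la\ph'|$, provides $z$ arbitrarily close to $\lambda$ for which $\cL$ is independent. The triple $(\theta_z,z,\ph')$ belongs to $\cM$ and is close to $(\theta,\lambda,\ph)$.
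\end{proof}

\section{Proof of the main theorem}\label{proof}

We need two technical lemmas, whose proofs are in the Appendix. The first one diagonalizes $\bH$.

\begin{lemma}\label{diag}
Assume (H1) and (H2). The number of negative frequencies is half the number of negative eigenvalues of $\cA$, hence finite. There are $E_*\in\R$ and an orthonormal basis $(|n\ra)_n$ of $\cF$ with the following properties.
\begin{itemize}
\item[(i)] A vector $\psi=\sum c_n|n\ra$ belongs to $\cQ$ if and only if $\sum\la n\ra|c_n|^2<\infty$, and this sum is equivalent to $\|\psi\|_\cQ^2$. On $\cQ$ we have $\bH(\psi,\psi)=\sum E_n|c_n|^2$, where $E_n=E_*+\om\cdot n$.
\item[(ii)] Let $\cF_m$ be the closed span of the $|n\ra$ with $|n|\le m$. The operators $a_i$ and $a_i^*$ map $\cF_m$ into $\cF_{m+1}$, and $\cN$ maps $\cF_m\cap\cQ$ into $\cF_{m+2}\cap\cQ$.
\item[(iii)] Each $|n\ra$ is an eigenvector of $(-1)^\cN$.
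\end{itemize}
\end{lemma}

We can now define the two classes in which the construction takes place. We set
$$
\cD=\bigcup_m(\cF_m\cap\cQ),
$$
and we let $\cD'$ be the space of continuous antilinear functionals on $\cQ$ which vanish on $\cQ\cap\cF_m^\perp$ for some $m$. The scalar product embeds $\cD$ in $\cD'$. The second lemma expands $\HN$ in these classes.

\begin{lemma}\label{expand}
Assume (H1) and (H2). There are linear maps $\bH_k:\cD\to\cD'$, independent of $N$, such that $\bH_0=\bH$, such that $\bH_1$ anticommutes with $(-1)^\cN$, and such that
$$
\Big|\HN(\chi,\one_{\cN\le N}\psi)-\sum_{k=0}^R\eps^k\bH_k(\chi,\psi)\Big|\le C_{R,\psi}\,\eps^{R+1}\|\chi\|_\cQ
$$
for all $R\ge0$, $\psi\in\cD$ and $\chi\in\cQ\cap\cF^{\le N}$.
\end{lemma}

Fix an eigenvalue $E$ of $\bH$. By (H3), its eigenspace $\cE$ is spanned by finitely many vectors $|n\ra$, so $\cE\subset\cD$. For $f\in\cD'$ we set $Pf=\sum_{E_n=E}f(|n\ra)\,|n\ra$. Although $E$ need not be isolated, the homological equation can be solved without any loss.

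\begin{lemma}\label{homo}
If $f\in\cD'$ and $Pf=0$, the equation $(\bH-E)\psi=f$ has a unique solution $\psi\in\cD$ orthogonal to $\cE$.
\end{lemma}

\begin{proof}
Set $f_n=f(|n\ra)$. There is $m$ such that $f_n=0$ for $|n|>m$, and $\sum|f_n|^2/\la n\ra<\infty$ by Lemma \ref{diag}(i). Only finitely many frequencies are negative, so for $|n|\le m$,
$$
\la n\ra=1+\om\cdot n+2\sum_{\om_j<0}|\om_j|n_j\le E_n+C_m .
$$
Since $\om_j\ne0$ and $|\om_j|\to\infty$, the weight $\la n\ra$ exceeds any given bound for all but finitely many $n$. Hence $E_n-E\ge\frac12\la n\ra$ for all but finitely many $n$ with $|n|\le m$. It follows that, for some $c_m>0$,
$$
|E_n-E|\ge c_m\la n\ra\qquad\mbox{whenever }|n|\le m\mbox{ and }E_n\ne E .
$$
So $\psi=\sum_{E_n\ne E}(E_n-E)^{-1}f_n|n\ra$ belongs to $\cF_m\cap\cQ$. It is clearly the only solution orthogonal to $\cE$.
\end{proof}

\begin{proposition}\label{quasi}
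Let $R\ge1$. For $N$ large enough there are an isometry $I_N:\cE\to\cF^{\le N}$ and a Hermitian operator $B_N$ on $\cE$ such that, for all unit vectors $\xi\in\cE$ and all $t\in\R$,
\begin{gather}
\|I_N\xi-\xi\|+\|B_N-E\|\le C\eps,\qquad\|\cN I_N\xi\|\le C,\label{q1}\\
\big\|e^{-it\HN}I_N\xi-I_Ne^{-itB_N}\xi\big\|^2\le C|t|\,\eps^R.\label{q2}
\end{gather}
If $\dim\cE=1$, then $|B_N-E|\le C\eps^2$. The constant $C$ depends on $E$ and $R$, but not on $N$ or $t$.
\end{proposition}

\begin{proof}
\emph{Formal solution.} We look for linear maps $T_k:\cE\to\cD$ and $M_k:\cE\to\cE$ such that $T_0$ is the inclusion, $M_0=E$, $PT_k=0$ for $k\ge1$, and
\begin{equation}\label{formal}
\sum_{i=0}^k\bH_iT_{k-i}=\sum_{i=0}^kT_{k-i}M_i\qquad\mbox{for all }k .
\end{equation}
For $k\ge1$ this is the homological equation
$$
(\bH-E)T_k=M_k-\sum_{i=1}^k\bH_iT_{k-i}+\sum_{i=1}^{k-1}T_{k-i}M_i .
$$
Suppose that the terms of index less than $k$ are known, and choose $M_k=P\sum_{i=1}^k\bH_iT_{k-i}$. By Lemma \ref{expand}, the right hand side takes its values in $\cD'$, and it is annihilated by $P$. Lemma \ref{homo} then gives $T_k$. If $\cE$ is spanned by one vector $|n\ra$, then $M_1=\bH_1(|n\ra,|n\ra)=0$ by parity.

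\emph{Truncation.} Set $T=\one_{\cN\le N}\sum_{k\le R}\eps^kT_k$ and $M=\sum_{k\le R}\eps^kM_k$. Since $\cE$ is finite dimensional, \eqref{formal} and Lemma \ref{expand} give
\begin{equation}\label{res}
|\HN(\chi,T\xi)-\la\chi,TM\xi\ra|\le C\eps^{R+1}\|\chi\|_\cQ\|\xi\|,\qquad\chi\in\cQ\cap\cF^{\le N}.
\end{equation}
By Lemma \ref{diag}(ii), $\cN T$ is bounded uniformly in $N$, and $\|\one_{\cN>N}\xi\|\le\|\cN\xi\|/N\le C/N$. Hence $T\xi=\xi+O(\eps)$ and $G:=T^*T=1+O(\eps)$.

The map $I_N=TG^{-1/2}$ is an isometry, and it is bounded into $\cQ$ uniformly in $N$. Estimate \eqref{res} remains true with $(T,M)$ replaced by $(I_N,G^{1/2}MG^{-1/2})$. Define the Hermitian operator $B_N$ by $\la\xi',B_N\xi\ra=\HN(I_N\xi',I_N\xi)$. Taking $\chi=I_N\xi'$ shows that
$$
B_N=G^{1/2}MG^{-1/2}+O(\eps^{R+1}).
$$
This proves \eqref{q1} and the assertion for $\dim\cE=1$. It also shows that \eqref{res} holds for the pair $(I_N,B_N)$.

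\emph{Time evolution.} Let $\chi(t)=e^{-it\HN}I_N\xi$ and $\xi(t)=e^{-itB_N}\xi$. The $N$-body state $\Psi(t)=U_N^*\chi(t)$ has the conserved energy $Ne+O(1)$. By \eqref{formb}, $H_N\ge\frac12\sum_jh_j-CN$. As $q$ is bounded on $Q$, we deduce that for all $t$,
$$
\|\chi(t)\|_\cQ^2=1+\Big\la\Psi(t),\sum_j(qhq)_j\Psi(t)\Big\ra\le CN .
$$
The function $F(t)=\la\chi(t),I_N\xi(t)\ra$ satisfies $F(0)=1$ and
$$
|F'(t)|=\big|\HN(\chi(t),I_N\xi(t))-\la\chi(t),I_NB_N\xi(t)\ra\big|\le C\eps^{R+1}\sqrt N\le C\eps^R .
$$
The left hand side of \eqref{q2} equals $2-2\operatorname{Re}F(t)$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{quasi} to each eigenvalue $E$, with $R=2r+2$. For $|t|\le N^r$, the right hand side of \eqref{q2} is at most $C_E/N$. Let $\bB_N$ be the direct sum of the operators $B_N$, where we take $B_N=E$ for the finitely many $N$ not covered by the proposition. This gives (i).

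Let $P_L$ be as in the proof of Corollary \ref{cor}. Write $P_L\Phi=\sum_E\xi_E$ with $\xi_E$ in the eigenspace of $E$, and set $\Phi_{N,L}=\sum_EI_N\xi_E$. By \eqref{q1} and \eqref{q2}, for $N$ large and $|t|\le N^r$,
$$
\|\Phi_{N,L}-P_L\Phi\|+\|e^{-it\HN}\Phi_{N,L}-e^{-it\bB_N}P_L\Phi\|\le C_LN^{-1/2}.
$$
Both evolutions are unitary, so the supremum in (ii) is at most
$$
\|U_N\Psi_N-\Phi\|+2\|\Phi-P_L\Phi\|+C_LN^{-1/2}.
$$
We obtain (ii) by letting $N\to\infty$ and then $L\to\infty$.

For (iii), take $\Psi_N=U_N^*I_N\Phi$ for $N$ large. Since $\cN\le N$ on $\cF^{\le N}$, \eqref{q1} and \eqref{q2} give $\|\cN^{1/2}e^{-it\HN}I_N\Phi\|\le C+\sqrt N\,(C/N)^{1/2}$.
\end{proof}

\section{Appendix: proofs of the three technical lemmas}

\begin{proof}[Proof of Lemma \ref{diag}]
\emph{Step 1: the negative directions.} Let $\kappa$ be the number of negative eigenvalues of the invertible operator $\cA$. With the form $[X,Y]=\la X,\cA Y\ra$, the form domain of $\cA$ is a Pontryagin space with $\kappa$ negative squares. The operator $\cL^{-1}=\cA^{-1}\cS$ is bounded and symmetric on it. By Pontryagin's theorem \cite[Chapter IX]{Bo}, such an operator has an invariant subspace of dimension $\kappa$ on which the form is nonpositive.

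By (H2), this subspace lies in the span of finitely many $X_j$ and $\cJ X_j$. By \eqref{Xj}, these vectors are orthogonal for $[\cdot,\cdot]$, and $[X_j,X_j]=[\cJ X_j,\cJ X_j]=\om_j$. So the space
$$
\cZ_-=\operatorname{span}\{X_j,\cJ X_j:\ \om_j<0\}
$$
has dimension at least $\kappa$. It is negative definite, so its dimension is exactly $\kappa$. Its orthogonal complement $\cZ_+$ for $\la\cdot,\cS\cdot\ra$ is also its complement for $[\cdot,\cdot]$, and is therefore positive definite. Both spaces are invariant under $\cL$.

\emph{Step 2: reversing the negative frequencies.} Define
$$
\cA'=\cA+2\sum_{\om_j<0}|\om_j|\big(|\cS X_j\ra\la\cS X_j|+|\cS\cJ X_j\ra\la\cS\cJ X_j|\big).
$$
Then $\cS\cA'=-\cL$ on $\cZ_-$ and $\cS\cA'=\cL$ on $\cZ_+$. Consequently $\cA'$ is positive definite, and $\cA'\ge c>0$ because its resolvent is compact. Moreover, the $X_j$ form $\cS$-orthonormal bases of the eigenspaces of $\cS\cA'$ with positive eigenvalues, and the eigenvalue of $X_j$ is $|\om_j|$.

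The blocks $D'$ and $K'$ of $\cA'$ are finite rank perturbations of $D$ and $K_2$. As $K'$ is bounded, $\cA'\ge c'\diag(D',\bar D')$ for some $c'>0$. Together with (H1), this gives
\begin{equation}\label{NNS}
\|D'^{-1/2}K'\bar D'^{-1/2}\|<1,\qquad K'\bar D'^{-1/2}\ \mbox{ is Hilbert--Schmidt}.
\end{equation}

Let $\bH'$ be the form \eqref{Bog} built with $D'$ and $K'$. Under the conditions \eqref{NNS}, Nam, Napi\'orkowski and Solovej \cite[Theorems 1 and 2]{NNS} prove the following. The form $\bH'$ is bounded below and closable. There is a bounded operator $\cV$ commuting with $\cJ$, with Hilbert--Schmidt off-diagonal blocks, such that
$$
\cV\cS\cV^*=\cV^*\cS\cV=\cS,\qquad\cV\cA'\cV^*=\diag(\Xi,\bar\Xi),\qquad\Xi>0 .
$$
This Bogoliubov transformation is implemented by a unitary operator on $\cF$, which conjugates $\bH'$ to $\dG(\Xi)$ plus a constant.

The operator $\cV^*$ conjugates $\diag(\Xi,-\bar\Xi)$ to $\cS\cA'$. Hence $\Xi$ has compact resolvent, and $X_j=\cV^*(f_j,0)$ for an orthonormal eigenbasis $(f_j)$ of $\Xi$. Write $X_j=(u_j,v_j)$. The implementing unitary then identifies $a(f_j)$ with
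$$
b_j=a(u_j)-a^*(\bar v_j).
$$
So the $b_j$ have a joint vacuum, unique up to a phase. The associated occupation number vectors $|n\ra$ form an orthonormal basis, and $\bH'=\sum|\om_j|b_j^*b_j+\mbox{const}$. By the definition of $\cA'$, we have $\bH'=\bH+2\sum_{\om_j<0}|\om_j|b_j^*b_j+\mbox{const}$. Therefore $\bH=E_*+\sum\om_jb_j^*b_j$.

\emph{Step 3: the form domain.} By the Cauchy--Schwarz inequality,
$$
\Big|\sum_i\la a_i\chi,a^*(K'\bar e_i)\psi\ra\Big|\le\|\chi\|_\cQ\Big(\sum_i\eta_i^{-1}\|K'\bar e_i\|^2\Big)^{1/2}\|(\cN+1)^{1/2}\psi\| ,
$$
and the sum on the right is finite by (H1). So $\bH'$, and likewise $\bH$, is a bounded form on $\cQ$. The conditions \eqref{NNS} still hold for $(1-\eta)D'$ if $\eta>0$ is small. Hence $\bH'-\eta\,\dG(D')$ is bounded below. Since $D'$ and $h_\perp$ define equivalent forms, $\bH'+C$ is equivalent to $\|\cdot\|_\cQ^2$ for $C$ large. This proves (i).

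\emph{Step 4: the spaces $\cF_m$.} Inverting the transformation gives $a(f)=b(Yf)+b^*(Y'f)$, where $Y$ is bounded and $Y'$ is antilinear and Hilbert--Schmidt. Thus $a_i$ and $a_i^*$ map $\cF_m$ into $\cF_{m+1}$, and
$$
\sum_i\|a_i\psi\|^2\le C(m+1)\|\psi\|^2,\qquad\psi\in\cF_m .
$$
The partial sums $\sum_{i\le J}a_i^*a_i$ map $\cF_m$ into $\cF_{m+2}$. Testing against vectors of $\cF_{m+2}$ shows that they are bounded on $\cF_m$, uniformly in $J$. They commute and increase to $\cN$, so $\cN$ is bounded from $\cF_m$ to $\cF_{m+2}$. For $\psi\in\cF_m\cap\cQ$ we have $a_i\psi\in\cF_{m+1}$, whence
$$
\sum_i\eta_i\|a_i\cN\psi\|^2=\sum_i\eta_i\|(\cN+1)a_i\psi\|^2\le C_m\|\psi\|_\cQ^2 .
$$
This proves (ii). Finally $(-1)^\cN$ anticommutes with each $b_j$, so the joint vacuum is one of its eigenvectors. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
We start from the form of $\HN$ used in \cite{LNSS,BPS}. Let $\rho=\lambda w*|\ph|^2$ and
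$$
W(x,y)=\lambda w(x-y)-\rho(x)-\rho(y)+\la\ph,\rho\ph\ra .
$$
Then $H_N-Ne=\sum_j(h_\ph)_j+\eps^2\sum_{i<j}W(x_i,x_j)$. Set $W_{ijkl}=\la e_i\otimes e_j,We_k\otimes e_l\ra$. Since $\int W(x,y)|\ph(y)|^2dy=0$, this coefficient vanishes if $i=k=0$ or $j=l=0$. Sorting the remaining terms by their zero indices and using \eqref{rules}, we get
\begin{equation}\label{HNexp}
\HN=\dG(h_\ph)+\bK_1g_1(\cN)+\big(\bK_2g_2(\cN)+\eps\bK_3g_3(\cN)+\mbox{h.c.}\big)+\eps^2\bK_4 .
\end{equation}
Here $\bK_1=\dG(K_1)$, and, with all sums over positive indices,
\begin{gather*}
\bK_3=\sum W_{ijk0}\,a_i^*a_j^*a_k,\qquad\bK_4=\tfrac12\sum W_{ijkl}\,a_i^*a_j^*a_la_k,\\
g_1(k)=\big(1-\eps^2(k-1)\big)_+,\qquad g_2(k)=\sqrt{g_1(k)g_1(k+1)},\qquad g_3(k)=\sqrt{g_1(k)} .
\end{gather*}
We have $g_2(k)=0$ for $k\ge N-1$ and $g_3(k)=0$ for $k\ge N$. So the right hand side of \eqref{HNexp}, which makes sense on $\cF$, does not couple $\cF^{\le N}$ to its orthogonal complement. We may therefore drop the cutoff $\one_{\cN\le N}$ in the estimate to be proved.

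Let $\bK$ be one of the $\bK_i$ or $\bK_i^*$. It shifts $\cN$ by a fixed integer $s$. Between the sectors with $k$ and $k+s$ particles, $\bK(\chi,\psi)$ is a combinatorial factor, at most $C(k+1)^2$, times one matrix element of $W(x_1,x_2)$. This matrix element is taken between the components of $\chi$ and $\psi$, with factors $\ph$ inserted in the variables $x_1,x_2$ when needed. Since $\ph\in Q$, \eqref{formb} bounds it by $C\|\chi_{k+s}\|_\cQ\|\psi_k\|_\cQ$. Summing over $k$ gives
\begin{equation}\label{Kb}
|\bK(\chi,\psi)|\le C\|\chi\|_\cQ\|(\cN+1)^2\psi\|_\cQ .
\end{equation}

We claim that $\bK$ maps $\cD$ into $\cD'$. Let $\psi\in\cF_m\cap\cQ$. By Lemma \ref{diag}(ii) and \eqref{Kb}, the functional $\bK\psi$ is continuous on $\cQ$. Restrict the sum defining $\bK$ to indices at most $J$. This gives a polynomial of degree at most four in the $a_i$ and $a_i^*$, which maps $\cF_m$ into $\cF_{m+4}$. The restriction amounts to inserting spectral projections of $h_\perp$ in the matrix elements above. These projections are contractions of $Q\cap\gh$ and converge strongly to the identity. By dominated convergence, the restricted forms converge to $\bK(\chi,\psi)$. Hence $\bK\psi$ vanishes on $\cQ\cap\cF_{m+4}^\perp$, as claimed.

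Finally, for each $L$ there are polynomials $\pi_{i,l}$ of degree at most $l$, with $\pi_{i,0}=1$, such that
$$
\Big|g_i(k)-\sum_{l<L}\eps^{2l}\pi_{i,l}(k)\Big|\le C_L\,\eps^{2L}(k+1)^L\qquad\mbox{for all }k\ge0 .
$$
This is Taylor's formula when $\eps^2(k+1)\le1/2$. Otherwise every term on the left is bounded by the right hand side.

We insert these expansions in \eqref{HNexp}, move the functions of $\cN$ to the right, and let $\bH_k$ be the coefficient of $\eps^k$. Then $\bH_0=\bH$ and $\bH_1=\bK_3+\bK_3^*$. For $k\ge1$, $\bH_k$ is a finite sum of terms $\bK\,\pi(\cN)$ with $\pi$ a polynomial. Since $\cN$ preserves $\cD$, each $\bH_k$ maps $\cD$ into $\cD'$. By \eqref{Kb}, the remainder is at most $C\eps^{R+1}\|\chi\|_\cQ\|(\cN+1)^{R+3}\psi\|_\cQ$, and the last norm is finite for $\psi\in\cD$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ana}]
(i) The symmetries follow from $L_\cB^*=\cS L_\cB\cS$ and $\cJ L_\cB=-L_\cB\cJ$. The bound on $\operatorname{Im}\om$ holds because $L_\cB$ is a perturbation of norm $\|\cB\|$ of a self-adjoint operator.

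Let $X=(u,v)$ be a unit eigenvector with $\operatorname{Re}\om>2\|\cB\|+|\inf h_0|$. The second component of the eigenvalue equation gives $\|(\bar h_0+\om)v\|\le\|\cB\|$, so $\|v\|\le1/2$. Thus
\begin{equation}\label{krein}
|\la X,\cS X\ra|\ge1/2 .
\end{equation}
Since $\om\la X,\cS X\ra=\la X,\cS L_\cB X\ra$ is real, $\om$ is real. The case of negative real part is symmetric.

(ii) As in \cite{MS}, we propagate a supposed relation along an analytic path. Here the operators are not self-adjoint, so we must avoid branch points and prevent the eigenvalues from escaping to infinity.

The family $L(z)=L_{\cB(z)}$ extends holomorphically to a complex neighborhood of the interval. We use analytic perturbation theory \cite[II.1 and VII.1.3]{Ka}. Near a pair $(z_0,\om_0)$ with $\om_0$ an eigenvalue of $L(z_0)$, the eigenvalues are the roots of a monic polynomial with coefficients holomorphic in $z$. Outside a closed discrete set of \emph{exceptional} pairs, they form a single holomorphic branch of constant multiplicity.

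Countably many branches, defined on discs, cover all the non exceptional pairs. An integer combination of finitely many of them either vanishes identically or has countably many zeros. So every real $\lambda$ outside a countable set has two properties: no pair $(\lambda,\om)$ is exceptional, and every integer relation between eigenvalues of $L(\lambda)$ holds identically between the corresponding branches. Fix such a $\lambda$, and take branches $\zeta_1,\dots,\zeta_m$ whose values at $\lambda$ are pairwise neither equal nor opposite.

\emph{A priori bound.} Let $b$ bound $\|\cB\|$ and $\|\cB'\|$ on the real segment between $0$ and $\lambda$, and let $R_0=2b+|\inf h_0|$. We claim that any branch satisfies
\begin{equation}\label{lip}
|\zeta'(z_1)|\le2b\qquad\mbox{if $z_1$ is on the segment and }|\operatorname{Re}\zeta(z_1)|>R_0 .
\end{equation}
For real $z$ near $z_1$, choose unit eigenvectors $X(z)$. Since the resolvent is compact, they converge along some sequence $z\to z_1$ to a unit eigenvector $X$ for $\zeta(z_1)$. As $\zeta(z_1)$ is real,
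$$
(\zeta(z)-\zeta(z_1))\,\la X,\cS X(z)\ra=\la X,(\cB(z)-\cB(z_1))X(z)\ra .
$$
Together with \eqref{krein}, this proves \eqref{lip}.

\emph{Continuation to $0$.} Set $R=R_0+\max_i|\zeta_i(\lambda)|+2b|\lambda|+b+2$. Only finitely many exceptional pairs have $z$ on the segment and $|\om|\le R$. None has $z=0$, because the eigenvalues of $L(0)$ are simple. We follow the segment from $\lambda$ to $0$, going around these values of $z$ along small semicircles. If the semicircles are small enough, a branch of modulus less than $R$ meets no exceptional pair on them, and its total displacement along them is at most $1$. By \eqref{lip} and (i), the branches $\zeta_i$ stay in the disc $|\om|\le R-1$. They can therefore be continued up to $z=0$.

At $z=0$ we have $\zeta_i(0)=\pm\sigma_{j(i)}$, where the $\sigma_j$ are the eigenvalues of $h_0$. The multiplicity is constant along the path, so each $\zeta_i(\lambda)$ is simple. The indices $j(i)$ are distinct. Otherwise, simplicity and the symmetry $\om\mapsto-\om$ would give $\zeta_i=\pm\zeta_k$ for small real $z$ and some $i\ne k$, and this identity would continue back to $\lambda$.

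Finally, a relation $\sum\ell_i\zeta_i(\lambda)=0$ with integer coefficients holds along the whole path. At $z=0$ it reads $\sum\pm\ell_i\sigma_{j(i)}=0$, which forces $\ell=0$. Hence $L(\lambda)$ is independent.
\end{proof}

\end{document}
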